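\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Hn}{\mathcal H_\nu}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathcal P}

\begin{document}

\title[Complementary series in holomorphic representations]
{Complementary series in holomorphic representations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be $SO_0(l,r)$, $SU(l,r)$ or $Sp(l,r)$, embedded in $G=SU(l,r)$,
$SU(l,r)\times SU(l,r)$ or $SU(2l,2r)$. G.~Zhang proved that certain
spherical functions of the degenerate principal series of $H$ are positive
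definite, and that their representations occur discretely in the scalar
holomorphic representations of $G$. We give a short proof, for the three
families at once and in a wider range of parameters. The first component
comes from an estimate on a sphere. All the others follow from it by taking
the adjoint of an inclusion of Hilbert spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=H/L$ be a real form of a bounded symmetric domain $D=G/K$, and let
$\Hn$ be a scalar holomorphic representation of $G$. For large $\nu$ the
restriction of $\Hn$ to $H$ is equivalent to $L^2(X)$ \cite{OO}. For small
$\nu$ irreducible summands may split off. In rank one they are complementary
series, and they were determined by van Dijk and Hille \cite{DH}. In higher
rank Neretin and Olshanski \cite{NO} found such summands by taking boundary
values of holomorphic functions. Zhang
\cite[Theorems 4.5, 4.6, 5.2, 5.3]{Z} constructed a finite family of them for
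$H=SO_0(l,r)$, $SU(l,r)$ and $Sp(l,r)$, and identified their spherical
functions as Poisson integrals $\phi_\tau$ over a Stiefel manifold. The aim
of this paper is a short proof of this branching theorem.

With the symbols listed below, the result is as follows. If $\nu$ lies in the
continuous part of the Wallach set, $k\ge0$ is an integer and $s+2k<s_0$, then
$\phi_{s+2k}$ is positive definite and its representation occurs discretely in
$\Hn$, exactly once (Theorem \ref{thm:cont}). In \cite{Z} this is proved for
$s+4k<s_0$, with $k$ even in the quaternionic case. At a singular Wallach
point the conclusion holds for $k=0$ if and only if $s<s_0$ (Theorem
\ref{thm:sing}). The ``only if'' part shows that one inequality printed in
\cite{Z} has to be corrected; see Remark \ref{rem:print}.

The proof in \cite{Z} identifies the $L$-invariant polynomials with Jack
polynomials, computes their norms by means of Dunkl operators, and expands
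$\phi_\tau$ in a ${}_2F_1$ series. It then applies a convergence test for
${}_4F_3$ series and a multiplier theorem. We neither use nor reprove these
expansions. Another route is due to Neretin. For $O(l,r)$ he constructs
boundary values from exactly evaluated Hua type integrals \cite{N-sep,N-hua}.
This gives the component $k=0$, and normal derivatives give further finite
sums of irreducible representations when $s+2k<s_0$
\cite[Theorem 3.7, Proposition 3.9]{N-sep}. The individual summands are
obtained from the full Plancherel formula, by analytic continuation of a
matrix beta integral \cite{N-pl,N-balls}. So we claim no novelty for the range
$s+2k<s_0$, only for the proof.

Our argument has two steps. For $k=0$ it is enough to show that a Poisson
integral is bounded. We do this one column at a time, so that only an integral
over a sphere has to be estimated. This step follows the ideas of
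\cite{NO,N-sep}, including the use of Schur complements. The difference is
that we stay inside the ball, where neither boundary values nor the maps
between compact groups of \cite{N-hua} are needed.

The second step is the main simplification, since it treats all $k>0$ with no
further estimate. Realize $\Hn$ as a space $\E_s$ of functions on $X$ on which
$H$ acts by translations. The first step, applied at the parameter $s+2k$,
puts $\phi_{s+2k}$ in $\E_{s+2k}$. As $\det(1-z^*z)^k$ is a polynomial, a
dense subspace of $\E_{s+2k}$ lies in $\E_s$, and this alone forces
$\phi_{s+2k}$ into $\E_s$ (Lemma \ref{lem:transfer}). That lemma is a form of
Schur's lemma for closed operators, akin to the restriction principle of
\'Olafsson and \O rsted \cite{OO}. The shift $s\mapsto s+2$ is also the one in
the Bernstein identity for Berezin kernels \cite{FP}, which we do not need.

The following symbols are used throughout.

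\begin{enumerate}
\item $\F=\R,\C,\HH$, of real dimension $\iota=1,2,4$, and integers
$l>r\ge1$.
\item $X=H/L$, the unit ball in $V=M_{l,r}(\F)$, and $S$, the set of
isometries in $V$.
\item $N(z,w)$, the modulus of $\det(1-w^*z)$, and $\Delta(z)=N(z,z)$.
\item $s=\kappa\nu$, where $\kappa=1$ for $\F=\R$ and $\kappa=2$ for
$\F=\C,\HH$.
\item $s_0=\frac{\iota}{2}(l-r+2)-1$, which equals $\frac{l-r}2$, $l-r+1$,
$2(l-r)+3$ in the three cases.
\end{enumerate}

\section{Preliminaries}

\subsection{The matrix balls $X$}

Scalars act on $\F^n$ from the right. For a square matrix $A$ over $\F$ put
$\delta(A)=|\det_\R A|^{1/\iota}$, where $\det_\R$ is the determinant of the
underlying real linear map. Thus $\delta$ is multiplicative,
$\delta(A^*)=\delta(A)$, and $\delta(a)=|a|$ for a scalar $a$. Let
$$
X=\{z\in V:\|z\|<1\},\qquad S=\{v\in V: v^*v=1\},\qquad
e=\begin{pmatrix}1_r\\0\end{pmatrix}\in S,
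$$
where $\|z\|$ is the operator norm, and put
$$
N(z,w)=\delta(1-w^*z),\qquad \Delta(z)=N(z,z).
$$
On $X$ the function $\Delta$ is a polynomial in the real coordinates of $z$.
Indeed it is the determinant of the Hermitian matrix $1-z^*z$ (the Moore
determinant if $\F=\HH$).

The group $H=SO_0(l,r)$, $SU(l,r)$ or $Sp(l,r)$ acts transitively on $X$ and
on $S$ by $gz=(az+b)(cz+d)^{-1}$. With $J(g,z)=\delta(cz+d)$, the identity
$(cw+d)^*\bigl(1-(gw)^*gz\bigr)(cz+d)=1-w^*z$ gives
\begin{equation}\label{eq:cov}
N(gz,gw)=\frac{N(z,w)}{J(g,z)J(g,w)},\qquad z,w\in X\cup S.
\end{equation}
The stabilizer $L$ of $0$ preserves $N$ and is transitive on $S$. The
$L$-invariant probability measure $dv$ on $S$ is obtained by choosing the
columns $v_1,\dots,v_r$ in turn, each uniformly among the unit vectors
orthogonal to the preceding ones.

\subsection{The complex domains $D$ and the spaces $\Hn$}

The ball $X$ is a real form of a domain $D=G/K$ in $V_\C$, with
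$$
\begin{array}{c|c|c|c}
\F & G & r' & \kappa\\ \hline
\R & SU(l,r) & r & 1\\
\C & SU(l,r)\times SU(l,r) & r & 2\\
\HH & SU(2l,2r) & 2r & 2
\end{array}
$$
For $\F=\R,\HH$ the domain $D$ is the unit ball of complex matrices of size
$l\times r$, respectively $2l\times 2r$, and $h(z,\bar w)=\det(1-w^*z)$. For
$\F=\C$ we have $D=X\times\bar X$ with $X$ as the diagonal, and $h$ is the
product of this kernel on the first factor and its conjugate on the second.
In every case $h=N^\kappa$ on $X\times X$.

We use the following standard description of the holomorphic
representations; see \cite{FK}. If $\nu$ belongs to the Wallach set
$$
W=\{0,1,\dots,r'-1\}\cup(r'-1,\infty),
$$
then $h^{-\nu}$ is the reproducing kernel of a Hilbert space $\Hn$ of
holomorphic functions on $D$, which carries a projective unitary
representation $\pi_\nu$ of $G$. If $\nu>r'-1$, then $\Hn$ contains all
polynomials, and they are dense in it. For $\F=\C$ our $\Hn$ is the tensor
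product of a holomorphic representation of $SU(l,r)$ with its conjugate.

A holomorphic function on $D$ is determined by its restriction to $X$. For
$g\in H$ and $z\in X$ we have $\pi_\nu(g)f(z)=J(g^{-1},z)^{-s}f(g^{-1}z)$,
where $s=\kappa\nu$. Put
$$
\E_s=\{\Delta^{s/2}f|_X: f\in\Hn\},
$$
with the norm of $\Hn$. By \eqref{eq:cov}, $\pi_\nu|_H$ becomes the action on
$\E_s$ by translations, $\pi(g)f(z)=f(g^{-1}z)$. If $\PP$ denotes the space of
complex valued polynomials on the real vector space $V$, then
\begin{equation}\label{eq:dense}
\Delta^{s/2}\PP\ \text{ is a dense subspace of }\ \E_s
\qquad\text{for } s>\kappa(r'-1).
\end{equation}

\section{Poisson integrals and their norms}

For $\tau\ge0$ define the $L$-invariant functions
\begin{equation}\label{eq:phi}
F_\tau(z)=\int_S N(z,v)^{-\tau}\,dv,\qquad
\phi_\tau(z)=\Delta(z)^{\tau/2}F_\tau(z),\qquad z\in X.
\end{equation}
We shall show that $\phi_s\in\E_s$ when $s<s_0$.

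\subsection{An estimate on $S$}

\begin{lemma}\label{lem:sphere}
Let $n\ge2$, and let $dx$ be the invariant probability measure on the unit
sphere of $\F^n$. If $0\le s<\frac\iota2(n+1)-1$, then
$$
C_n(s):=\sup_{|w|\le1}\int|1-w^*x|^{-s}\,dx<\infty .
$$
If $s\ge\frac\iota2(n+1)-1$ and $|w|=1$, the integral diverges.
\end{lemma}

\begin{proof}
By invariance we may assume $w^*x=tx_1$ with $0\le t\le1$. Since
$|1-x_1|\le|1-tx_1|+(1-t)\le2|1-tx_1|$, only $t=1$ has to be considered. Near
$x_1=1$ the sphere has coordinates $y=\operatorname{Im}x_1\in\R^{\iota-1}$ and
$x'=(x_2,\dots,x_n)\in\R^{\iota(n-1)}$, in which
$|1-x_1|\asymp|y|+|x'|^2$. The set $\{|1-x_1|<\varepsilon\}$ therefore has
measure comparable to $\varepsilon$ raised to the power
$\iota-1+\frac\iota2(n-1)=\frac\iota2(n+1)-1$. Both claims follow.
\end{proof}

\begin{proposition}\label{prop:bounded}
If $0\le s<s_0$, then $F_s$ is bounded on $X$.
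\end{proposition}

\begin{proof}
Fix $z\in X$ and let $A_j$ be the upper left $j\times j$ block of $z^*v$. It
involves only the columns $v_1,\dots,v_j$, and $N(z,v)=\delta(1-A_r)$. We set
$\delta(1-A_0)=1$.

Fix orthonormal $v_1,\dots,v_{j-1}$ and let the $j$th column be a variable
vector $x$ in their orthogonal complement $Y$. Then
$$
A_j=\begin{pmatrix}A_{j-1}&\beta(x)\\ \gamma&\alpha(x)\end{pmatrix},
$$
where $\alpha$ and $\beta$ are $\F$-linear in $x$, while $A_{j-1}$ and
$\gamma$ do not depend on $x$. The linear form
$\alpha(x)+\gamma(1-A_{j-1})^{-1}\beta(x)$ equals $w^*x$ for some $w\in Y$,
and the Schur complement formula reads
\begin{equation}\label{eq:schur}
\delta(1-A_j)=\delta(1-A_{j-1})\,|1-w^*x|.
\end{equation}
If $|x|\le1$, then $\|A_j\|\le\|z\|<1$, so the left side is nonzero. Hence
$|w|<1$, for otherwise we could take $x=w/|w|^2$.

Now integrate over the unit sphere of $Y$. Its dimension over $\F$ is
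$l-j+1\ge l-r+1$, so Lemma \ref{lem:sphere} applies and gives
$$
\int_S\delta(1-A_j)^{-s}\,dv\le C_{l-j+1}(s)\int_S\delta(1-A_{j-1})^{-s}\,dv .
$$
Thus $F_s(z)\le C_l(s)\cdots C_{l-r+1}(s)$.
\end{proof}

\subsection{Norms in $\Hn$}

\begin{proposition}\label{prop:first}
If $\nu\in W$ and $s=\kappa\nu<s_0$, then $\phi_s\in\E_s$.
\end{proposition}

\begin{proof}
For $0<t<1$ the average of reproducing kernels
$$
f_t=\int_S h(\,\cdot\,,t\bar v)^{-\nu}\,dv
$$
belongs to $\Hn$, and $f_t(z)=F_s(tz)$ on $X$. By the reproducing property and
the $L$-invariance of $F_s$,
\begin{equation}\label{eq:norm}
\|f_t\|^2=\int_S f_t(tv)\,dv=F_s(t^2e).
\end{equation}
This is bounded by Proposition \ref{prop:bounded}, so $f_t$ converges weakly
to some $f\in\Hn$ along a sequence $t\to1$. Weak convergence implies pointwise
convergence, and hence $f|_X=F_s$.
\end{proof}

\section{Spherical functions and discrete components}

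\subsection{Spherical functions in invariant Hilbert spaces}

The function $\phi_\tau$ is the spherical function of the representation
$\operatorname{Ind}_P^H(\lambda)$ on $L^2(S)$, $S=H/P$. In the normalization
of \cite{Z},
\begin{equation}\label{eq:lambda}
i\lambda=r\Bigl(\tau-\frac\iota2(l+1)+1\Bigr),
\end{equation}
and the exponent denoted there by $\sigma$ is $\tau/\kappa$. For $\tau<s_0$
the number \eqref{eq:lambda} is negative, so $\lambda$ is off the unitary
axis. We shall only need the classical functional equation of spherical
functions \cite[Chapter IV]{He}, whose proof we include. For $g\in H$ and a
continuous function $f$ on $X$ put
$$
M_gf(z)=\int_L f(gmz)\,dm .
$$

\begin{lemma}\label{lem:mean}
A continuous function $f$ satisfies $M_gf=\phi_\tau(g0)f$ for all $g\in H$ if
and only if it is a multiple of $\phi_\tau$.
\end{lemma}

\begin{proof}
Evaluating the equation at $z=0$ gives $f(g0)=\phi_\tau(g0)f(0)$, so
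$f=f(0)\phi_\tau$. For the converse let $p(z,v)=\Delta(z)^{1/2}/N(z,v)$. By
\eqref{eq:cov} we have $p(gz,gv)=p(z,v)J(g,v)$, and $p(0,v)=1$. Hence
$$
p(gmz,v)=p(g0,v)\,p(z,m^{-1}g^{-1}v),\qquad m\in L.
$$
Raise this to the power $\tau$ and integrate over $m\in L$, obtaining
$p(g0,v)^\tau\phi_\tau(z)$ on the right. Then integrate over $v\in S$.
\end{proof}

By an \emph{invariant Hilbert space} we mean a Hilbert space of continuous
functions on $X$, with continuous point evaluations, on which the translations
$\pi(g)$ form a unitary representation of $H$. Each $\E_s$ is one. On such a
space
$$
M_g=Q\,\pi(g^{-1}),
$$
where $Q=\int_L\pi(m)\,dm$ is the orthogonal projection onto the $L$-fixed
vectors. In particular $M_g$ commutes with bounded intertwining operators.

\begin{lemma}\label{lem:irr}
Let $\E$ be an invariant Hilbert space and let $\phi=\phi_\tau$. Then
$\phi\in\E$ if and only if $\phi$ is positive definite and its unitary
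spherical representation occurs in $\E$ as an irreducible subrepresentation.
In that case it occurs exactly once, as the closed span of the translates of
$\phi$.
\end{lemma}

\begin{proof}
Suppose $\phi\in\E$. By Lemma \ref{lem:mean},
$$
\langle\phi,\pi(g)\phi\rangle=\langle M_g\phi,\phi\rangle
=\phi(g0)\|\phi\|^2,
$$
so $\phi$ is positive definite. Let $\E_\phi$ be the closed span of its
translates. The same lemma gives $Q\E_\phi=\C\phi$. Any bounded operator on
$\E_\phi$ commuting with $H$ thus maps the cyclic vector $\phi$ to a multiple
of itself, and is a scalar. Hence $\E_\phi$ is irreducible.

Conversely, take an irreducible subrepresentation of $\E$ with spherical
function $\phi$. Its $L$-fixed vectors form a line $\C f$, and
$M_gf=Q\pi(g^{-1})f=\phi(g0)f$. By Lemma \ref{lem:mean}, $f$ is a nonzero
multiple of $\phi$. So $\phi\in\E$, and the subrepresentation is $\E_\phi$.
\end{proof}

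The next lemma moves a spherical function from one space to another.

\begin{lemma}\label{lem:transfer}
Let $\E$ and $\E'$ be invariant Hilbert spaces such that $\E\cap\E'$ is dense
in $\E$. If $\phi_\tau\in\E$, then $\phi_\tau\in\E'$.
\end{lemma}

\begin{proof}
Give $\E\cap\E'$ the norm $(\|f\|_{\E}^2+\|f\|_{\E'}^2)^{1/2}$. It is complete
because convergence in either space implies pointwise convergence, so it is an
invariant Hilbert space. The inclusion $I:\E\cap\E'\to\E$ is a bounded
intertwining operator with dense range. Its adjoint $I^*$ is therefore
injective, and it is intertwining since both representations are unitary. Thus
$f=I^*\phi_\tau$ is a nonzero element of $\E\cap\E'$ with
$$
M_gf=I^*M_g\phi_\tau=\phi_\tau(g0)f .
$$
By Lemma \ref{lem:mean}, $f$ is a multiple of $\phi_\tau$.
\end{proof}

\subsection{Discrete components for $\nu>r'-1$}

\begin{theorem}\label{thm:cont}
Let $\nu>r'-1$ and $s=\kappa\nu$. Let $k\ge0$ be an integer with
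$\tau:=s+2k<s_0$, that is,
$$
\begin{cases}
\nu+2k<\frac12(l-r), & H=SO_0(l,r),\\[2pt]
\nu+k<\frac12(l-r+1), & H=SU(l,r),\\[2pt]
\nu+k<l-r+\frac32, & H=Sp(l,r).
\end{cases}
$$
Then $\phi_\tau$ is positive definite, and its unitary spherical
representation is a discrete component of multiplicity one in the restriction
of $\Hn$ to $H$. The spherical vector is the holomorphic extension of
$\Delta^kF_\tau$. Different values of $k$ give inequivalent representations.
\end{theorem}

\begin{proof}
Since $\tau/\kappa\ge\nu>r'-1$, the space $\E_\tau$ is defined, and
$\phi_\tau\in\E_\tau$ by Proposition \ref{prop:first}. By \eqref{eq:dense} the
subspace
$$
\Delta^{\tau/2}\PP=\Delta^{s/2}(\Delta^k\PP)
$$
is dense in $\E_\tau$ and is contained in $\E_s$. Lemma \ref{lem:transfer}
now shows that $\phi_\tau=\Delta^{s/2}\Delta^kF_\tau$ lies in $\E_s$, and
Lemma \ref{lem:irr} applies.

Finally, $F_\tau$ is bounded above by Proposition \ref{prop:bounded}, and
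below by $2^{-r\tau}$ because $N\le2^r$. Hence
$\phi_\tau(te)\asymp(1-t^2)^{r\tau/2}$ as $t\to1$, and different $k$ give
different spherical functions.
\end{proof}

\begin{remark}
Theorem 4.5 of \cite{Z} is the case $\F=\C$ with $s+4k<s_0$. Theorem 5.2 there
consists of the cases $\F=\R,\HH$ under the same inequality, except that for
$\F=\HH$ our $k$ is twice the $k$ of \cite{Z}. The vector $\Delta^kF_\tau$ is
the image of the constant function under Zhang's intertwining operator, so the
realization is also the same. The stronger inequality arises in \cite{Z}
because $F_\tau$ itself is first shown to lie in $\Hn$ and is then multiplied
by $\Delta^k$. Our proof does not pass through this step.
\end{remark}

\subsection{Discrete components at the singular Wallach points}

Now \eqref{eq:dense} is no longer available and, as in \cite{Z}, we take
$k=0$. Existence has in effect been proved already. We add the converse.

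\begin{theorem}\label{thm:sing}
Let $\nu=j-1$ with $2\le j\le r'$, and let $s=\kappa\nu$. Suppose $s<s_0$,
that is,
$$
\begin{cases}
l-r>2(j-1), & H=SO_0(l,r),\\
l-r>2j-3, & H=SU(l,r),\\
l-r\ge j-2, & H=Sp(l,r).
\end{cases}
$$
Then $\phi_s$ is positive definite, and its unitary spherical representation
is a discrete component of multiplicity one in the restriction of $\Hn$ to
$H$. If $s\ge s_0$, no discrete component has spherical function $\phi_s$.
\end{theorem}

\begin{proof}
The first assertion is Proposition \ref{prop:first} together with Lemma
\ref{lem:irr}.

For the second, suppose that such a component exists. By Lemma \ref{lem:irr},
$F_s=f|_X$ for some $f\in\Hn$, and then $f_t=f(t\,\cdot)$ in
\eqref{eq:norm}. Homogeneous terms of different degrees are orthogonal in
$\Hn$, since the kernel is invariant under the circle action on $D$. Hence
$F_s(t^2e)=\|f_t\|^2\le\|f\|^2$, and Fatou's lemma gives
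\begin{equation}\label{eq:finite}
\int_S N(e,v)^{-s}\,dv<\infty .
\end{equation}

We use \eqref{eq:schur} for $z=e$ and the last column. Fix
$v'=(v_1,\dots,v_{r-1})$ such that $1-A_{r-1}$ is invertible; these frames
form a nonempty open set. We claim that $|w|=1$. Letting $z=te$ tend to $e$
shows that $|w|\le1$. Next let $e_r$ be the last column of $e$, and put
$$
y'=(1-A_{r-1}^*)^{-1}v'^*e_r,\qquad
y=\begin{pmatrix}y'\\1\end{pmatrix},\qquad x=ey-v'y'.
$$
Then $v'^*x=0$, and $v=(v',x)$ satisfies $vy=ey$. Comparing norms gives
$|x|=1$, and applying $e^*$ gives $A_ry=y$. So $w^*x=1$ by \eqref{eq:schur},
which proves the claim.

By Lemma \ref{lem:sphere} with $n=l-r+1$, the integral over the last column in
\eqref{eq:finite} diverges for all these $v'$ if $s\ge s_0$. Therefore
$s<s_0$.
\end{proof}

\begin{remark}\label{rem:print}
Theorem \ref{thm:sing} contains Theorem 4.6 of \cite{Z} and the quaternionic
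case of Theorem 5.3 there. For $SO_0(l,r)$ the latter is printed with the
hypothesis $l-r>j-1$. By Theorem \ref{thm:sing} the conclusion fails when
$j-1<l-r\le2(j-1)$. The correct hypothesis $l-r>2(j-1)$ is the case $k=0$ of
the convergence condition $\nu+4k<\frac12(l-r)$ derived in \cite{Z}. We have
also taken the spherical function to be the one fixed in the proofs in
\cite{Z}, by the exponent of the Poisson integral. The constants printed in
formula (5.5) there should be read according to \eqref{eq:lambda}. All numbers
refer to the 2007 arXiv version.
\end{remark}

\end{document}
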